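\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title{Stable recovery of a potential in the wave equation\\ via the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Filippas and Oksanen, which estimates the difference of two potentials in terms of their source to solution maps and the cost of approximate control. The equality case of Heisenberg's inequality takes the place of geometric optics. The resulting estimate is pointwise, holds for Lipschitz potentials, and has an exponent independent of the dimension.
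\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Given a bounded real function $q$ on $\R^n$, let $u^f$ be the solution of
\begin{equation}\label{wave}
\begin{cases}
(\p_t^2-\Delta+q)u=f & \text{in }(0,T)\times\R^n,\\
u=\p_tu=0 & \text{at }t=0.
\end{cases}
\end{equation}
Fix a nonempty open set $\omega\subset\R^n$ and a compact set $K$ with $\dist(K,\omega)>0$. Waves are produced and recorded in $\omega$ only, so the data consist of the \emph{source to solution map}
\[
\Lambda_q f=u^f|_{(0,T)\times\omega},
\]
a bounded operator on $L^2((0,T)\times\omega)$. The problem is to estimate $q_1-q_2$ on $K$ in terms of $\Lambda_1-\Lambda_2$, where $\Lambda_j=\Lambda_{q_j}$.

Stability results for problems of this kind fall into two groups.
\begin{itemize}
\item When the measurements surround the unknown region and the geometry is favorable, geometric optics reduces the problem to a ray transform and gives H\"older estimates. See for instance \cite{Sun90,SU05,BF11}.
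\item Without such assumptions one turns to Belishev's Boundary Control method \cite{Bel87,KKL01}, which rests on Tataru's unique continuation theorem \cite{Tat95}. For the recovery of a metric it has led to double logarithmic estimates \cite{BKL17,BILL24}.
\end{itemize}

For the problem above, Filippas and Oksanen \cite{FO26} proved a stability estimate whose modulus is expressed through the cost of approximate control. They study the size of that cost in \cite{FO25}. Their proof starts from inner products of waves. A regularized minimization problem localizes these to domains of influence, and then to intersections of such domains. Shrinking the intersections gives pointwise products of waves. A first geometric optics construction separates the factors, and a second one, of higher order, is combined with interpolation to reach the potential. We know of no other proof of their theorem. Belishev \cite{Bel26} has since obtained a convergence result for boundary data, which also relies on geometric optics and gives no rate.

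The purpose of this note is to show that inner products lead to the potential by a much shorter route.

\subsection{Main result and comments}

Put $\mathcal L(K,\omega)=\sup_{x\in K}\dist(x,\omega)$. Let $\A(\mu)$ be the cost of approximate control with precision $\mu$, as in \cite{FO26}. Its definition is recalled in Section~\ref{sec_control}.

\begin{thm}\label{main}
Let $T>2\mathcal L(K,\omega)$, and let $q_1,q_2$ be real potentials with $\|q_j\|_{W^{1,\infty}(\R^n)}\le M$. There are $C,\ve_0>0$, depending only on $T,M,K,\omega,n$, such that for $0<\ve\le\ve_0$
\begin{equation}\label{main_est}
\|\Lambda_1-\Lambda_2\|_{L^2\to L^2}\le\frac{\ve^{13}}{\A(\ve^{13})^2}
\quad\Longrightarrow\quad
\sup_K|q_1-q_2|\le C\ve .
\end{equation}
In particular, with $\ell=13$,
\begin{equation}\label{main_FO}
\|\Lambda_1-\Lambda_2\|_{L^2\to L^2}\le\Big(\frac{\ve}{\A(\ve^{\ell})}\Big)^{\ell}
\quad\Longrightarrow\quad
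\|q_1-q_2\|_{L^2(K)}\le C\ve .
\end{equation}
\end{thm}

The implication \eqref{main_FO} is \cite[Theorem 1.1]{FO26}. There the potentials are smooth and bounded in $C^m$ with $m>n$, the boundary of $\omega$ is $C^1$, and $\ell$ depends on $n$.

Here is an outline of the proof. Fix $x_0\in K$ and choose a source whose wave $v_1$, for the potential $q_1$, is close to a normalized Gaussian of width $\ve$ centered at $x_0$. Let $v_2$ be the wave that the same source produces for $q_2$. The data force $v_1$ and $v_2$ to have nearly the same
\[
\text{mass }\int v_j^2,\qquad
\text{energy }\int|\nabla v_j|^2+q_jv_j^2,\qquad
\text{second moment }\int|x-x_0|^2v_j^2 .
\]
Among functions of given mass and second moment, the Gaussian has the least kinetic energy. So the potential energy of $v_2$ cannot be much larger than that of $v_1$. Both waves are concentrated at $x_0$, hence $q_2(x_0)\le q_1(x_0)+C\ve$, and the theorem follows by symmetry.

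Several ingredients are known, and we include their proofs. Lemma~\ref{lem_inner} is a form of Blagoveshchenskii's identity \cite{Bla67}, and its use to compute energies is standard, see \cite{PBK10}. The first step of Lemma~\ref{lem_moment} is the usual computation of the mass outside a domain of influence \cite{BKLS08}, which was quantified in \cite[Section 3.2]{FO26}. The pair of balls in Lemma~\ref{lem_balls} comes from \cite{FO26}, and smoothing a control in time, as in Lemma~\ref{lem_H1}, is a device found in \cite{Bel19}. The identity \eqref{heis} is the textbook proof of Heisenberg's inequality, see \cite{FS97} for a survey. What we have not found in earlier work is the recovery of the second moment from two balls, and the use of the uncertainty principle to extract the potential from it.

\section{Finite speed of propagation and the cost of control}\label{sec_control}

All functions are real valued, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^2$ norm and inner product. Constants $C$ depend only on $T,M,K,\omega,n$. We abbreviate
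\[
\delta=\|\Lambda_1-\Lambda_2\|_{L^2\to L^2}.
\]

The operator $P_j=-\Delta+q_j$ is self-adjoint with domain $H^2(\R^n)$, and $P_j\ge-M$. By Duhamel's formula,
\[
u_j^f(t)=\int_0^tS_j(t-t')f(t')\,dt',\qquad S_j(t)=\frac{\sin(t\sqrt{P_j})}{\sqrt{P_j}} .
\]
Negative spectrum causes no ambiguity, since $\sin(t\sqrt\lambda)/\sqrt\lambda$ and $\cos(t\sqrt\lambda)$ are entire in $\lambda$. It is convenient to count time backwards from the moment at which the wave is examined. We therefore set
\[
\F=L^2((-T/2,T/2)\times\omega),\qquad W_jf=\int_\R S_j(t)f(t)\,dt\quad(f\in\F),
\]
where sources are extended by zero. If $g$ vanishes for $t\notin(0,s)$, then $W_jg$ is the value at time $s$ of the solution of \eqref{wave} with potential $q_j$ and source $g(s-\cdot)$. The energy estimate gives $\|W_jf\|_{H^1}\le C\|f\|$.

For an open set $U\subset\omega$, the \emph{domain of influence} is $\M(U,s)=\{x:\dist(x,U)\le s\}$. Finite speed of propagation (see \cite{KKL01}) says that
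\begin{equation}\label{speed}
f=0\text{ outside }(-s,s)\times U\quad\Longrightarrow\quad W_jf=0\text{ outside }\M(U,s).
\end{equation}

\begin{definition}\label{def_cost}
Let $0<s\le T/2$, $\M=\M(U,s)$ and $\mu>0$. A number $\A(\mu)$ is a \emph{cost of approximate control} for $(U,s,q_j)$ if for every $v\in H^1(\M)$ there is $g\in L^2((0,s)\times U)$ with
\[
\|W_jg-v\|_{L^2(\M)}\le\mu\|v\|_{H^1(\M)},\qquad \|g\|\le\A(\mu)\|v\|_{H^1(\M)} .
\]
We call $g$ a \emph{control for $v$}.
\end{definition}

This is the constant of \cite[Theorem 2.3]{FO26}. Its existence is the approximate controllability of the wave equation, a consequence of \cite{Tat95}. Theorem~\ref{main} takes it as given and uses no upper bound on it. We need controls only from the following two balls.

\begin{lem}\label{lem_balls}
There is $r\in(0,1)$, depending only on $T,K,\omega$, with the following property. For each $x_0\in K$ there are a unit vector $\nu$ and $d\in(r,T/2-2r)$ such that $\omega$ contains the balls
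\[
B_k=B(y_k,kr),\qquad y_k=x_0-(d+kr)\nu,\qquad k=1,2 .
\]
\end{lem}

\begin{proof}
Let $O_r$ be the union of the balls $B(y,T/2)$ over all $y$ with $B(y,2r)\subset\omega$. These open sets increase as $r\downarrow0$, and they cover $K$ because $T>2\mathcal L(K,\omega)$. So $K\subset O_r$ for some $r<\min(1,\dist(K,\omega))$. Given $x_0$, pick $y_2$ with $B(y_2,2r)\subset\omega$ and $|x_0-y_2|<T/2$. Put $d=|x_0-y_2|-2r\ge\dist(K,\omega)$ and $\nu=(x_0-y_2)/|x_0-y_2|$. Then $B_1\subset B_2\subset\omega$.
\end{proof}

A cost depends on the set, the time and the potential. In \cite{FO26} a single function $\A$ serves for all of these, and the proof applies it to two balls in the above configuration, at times close to $d$ (see the proofs of Proposition~3.9 and Theorem~1.2 there). We keep this convention, and all that we require is the following:
\begin{equation}\label{conv}
\A(\mu)\text{ is a cost for }(B_k,s,q_j)\text{ whenever }x_0\in K,\ |s-d|\le r,\ j,k\in\{1,2\}.
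\end{equation}
Any choice of balls with the properties in Lemma~\ref{lem_balls} may be used, including the choice made in \cite{FO26}.

\begin{remark}\label{rem_one}
Necessarily $\A(\mu)\ge1$ for small $\mu$. Indeed, suppose $\A(\mu)\le1$ and take a control for $v=1$ on $\M=\M(B_1,d)$. By \eqref{speed}, the indicator of $\M$ is then within $L^2$ distance $C\mu$ of the set $\{w:\|w\|_{H^1(\R^n)}\le C\}$. This set is closed in $L^2$ and does not contain the indicator, so $\mu$ is bounded below. Hence \eqref{main_FO} follows from \eqref{main_est}.
\end{remark}

\section{Proof of the pointwise estimate}

From now on $x_0\in K$ is fixed, together with $d,\nu,B_1,B_2$. No constant will depend on $x_0$.

\subsection{Inner products and energies}

\begin{lem}\label{lem_inner}
For $f,h\in\F$,
\begin{equation}\label{inner}
|(W_1f,W_1h)-(W_2f,W_2h)|\le C\delta\|f\|\|h\| .
\end{equation}
If $f\in C_0^\infty((-T/2,T/2);L^2(\omega))$, then $W_jf\in H^2(\R^n)$ and
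\begin{equation}\label{energy}
|(P_1W_1f,W_1f)-(P_2W_2f,W_2f)|\le C\delta\|\p_t^2f\|\|f\| .
\end{equation}
\end{lem}

\begin{proof}
Let $G_j(t)=\int_0^tS_j(t')\,dt'$, an even function of $t$, and let $G=G_1-G_2$. A source that equals $w\in L^2(\omega)$ at all times produces the wave $G_j(t)w$. Therefore
\[
\|G(\cdot)w\|_{L^2((-T,T)\times\omega)}\le\sqrt{2T}\,\delta\|w\| .
\]
The product formula for sines reads $2S_j(t')S_j(t)=G_j(t'+t)-G_j(t'-t)$. So the difference in \eqref{inner} equals
\[
\frac12\iint_{|t|,|t'|<T/2}\big([G(t'+t)-G(t'-t)]f(t),h(t')\big)\,dt'\,dt .
\]
By the Cauchy--Schwarz inequality in $t'$ and then in $t$, its modulus is at most
\[
\sqrt{2T}\,\delta\|h\|\int\|f(t)\|\,dt\le\sqrt2\,T\delta\|f\|\|h\| .
\]

For the second claim, take $w\in H^2(\R^n)$. Since $S_j(t)P_jw=-\p_t^2S_j(t)w$, two integrations by parts give $(W_jf,P_jw)=-(W_j\p_t^2f,w)$. By self-adjointness, $W_jf\in H^2$ and $P_jW_jf=-W_j\p_t^2f$. Now \eqref{energy} follows from \eqref{inner}.
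\end{proof}

\subsection{From inner products to second moments}

\begin{lem}\label{lem_moment}
Suppose that $\delta\A(\mu)^2\le\mu\le1$. Let $f\in\F$ vanish for $x\notin B_1$, and put $v_j=W_jf$. Then
\[
\Big|\int|x-x_0|^2(v_1^2-v_2^2)\,dx\Big|\le CE,
\]
where
\[
E=\mu\big(\|v_1\|_{H^1}^2+\|v_2\|_{H^1}^2\big)+\delta\|f\|^2+\int_{|x-x_0|>r}v_1^2\,dx .
\]
\end{lem}

\begin{proof}
Fix $k\in\{1,2\}$. Put $a_k=|x_0-y_k|=d+kr$ and
\[
N_j(\rho)=\int_{|x-y_k|>\rho}v_j^2\,dx,\qquad\rho\ge0 .
\]
We claim that $|N_1-N_2|\le CE$ on $[0,\infty)$.

First let $|\rho-a_k|\le r$. Then $\overline{B(y_k,\rho)}=\M(B_k,s)$ with $|s-d|\le r$. Let $g$ be a control for $v_1$, relative to $(B_k,s,q_1)$. By \eqref{speed}, both $W_1g$ and $W_2g$ vanish outside $\overline{B(y_k,\rho)}$. Using \eqref{inner}, we get
\begin{align*}
N_2(\rho)\le\|W_2(f-g)\|^2&\le\|W_1(f-g)\|^2+C\delta\|f-g\|^2\\
&\le N_1(\rho)+\mu^2\|v_1\|_{H^1}^2+C\delta\big(\|f\|^2+\A(\mu)^2\|v_1\|_{H^1}^2\big)\\
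&\le N_1(\rho)+CE .
\end{align*}
A control for $v_2$, relative to $(B_k,s,q_2)$, gives $N_1(\rho)\le N_2(\rho)+CE$ in the same way.

The remaining radii are handled by monotonicity. The claim holds at $\rho=0$ by \eqref{inner}. The last term of $E$ bounds both $N_1(0)-N_1(a_k-r)$ and $N_1(a_k+r)$. Since $N_1$ and $N_2$ are nonincreasing, they both stay within $CE$ of $N_1(0)$ on $[0,a_k-r]$, and within $CE$ of $0$ on $[a_k+r,\infty)$. This proves the claim.

By \eqref{speed}, $N_j(\rho)=0$ for $\rho\ge T$. Hence
\begin{equation}\label{layer}
\Big|\int|x-y_k|^2(v_1^2-v_2^2)\,dx\Big|=\Big|\int_0^T2\rho\,(N_1-N_2)(\rho)\,d\rho\Big|\le CE .
\end{equation}
Finally, expanding $|x-y_k|^2=|x-x_0+a_k\nu|^2$ gives Stewart's identity
\[
r|x-x_0|^2=a_2|x-y_1|^2-a_1|x-y_2|^2+ra_1a_2 .
\]
Integrate it against $v_1^2-v_2^2$. Use \eqref{layer} for the first two terms and \eqref{inner} for the third.
\end{proof}

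\subsection{Control in the energy norm}

Definition~\ref{def_cost} approximates a target in $L^2$. To compare energies we need an approximation in $H^1$.

\begin{lem}\label{lem_H1}
Let $\phi\in C_0^\infty(B(x_0,r))$, $\mu>0$ and $0<\kappa<r$. There is $f\in C_0^\infty((-T/2,T/2);L^2(B_1))$ such that
\[
\|W_1f-\phi\|_{H^1}\le C\Big(\frac\mu\kappa+\kappa\Big)\|\phi\|_{H^2},\qquad
\|f\|+\kappa^2\|\p_t^2f\|\le C\A(\mu)\|\phi\|_{H^1}.
\]
\end{lem}

\begin{proof}
Let $g$ be a control for $\phi$, relative to $(B_1,d+r,q_1)$. Both $\phi$ and $W_1g$ vanish outside $\M(B_1,d+r)$, so $\|W_1g-\phi\|\le\mu\|\phi\|_{H^1}$ on all of $\R^n$. Fix an even function $0\le\theta\in C_0^\infty(-1,1)$ with integral $1$, and put
\[
f(t)=\int\theta(\tau)g(t-\kappa\tau)\,d\tau .
\]
The time support of $f$ lies in $[-\kappa,d+r+\kappa]\subset(-T/2,T/2)$, and Young's inequality gives the second estimate.

Since $\theta$ is even and $S_1(t+t')+S_1(t-t')=2\cos(t'\sqrt{P_1})S_1(t)$, we have
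\[
W_1f=\Theta(P_1)W_1g,\qquad\Theta(\lambda)=\int\theta(\tau)\cos(\kappa\tau\sqrt\lambda)\,d\tau .
\]
For $\lambda\ge-M$,
\[
|\Theta(\lambda)|\le C\kappa^{-1}(\lambda+M+1)^{-1/2},\qquad
|\Theta(\lambda)-1|\le C\kappa(\lambda+M+1)^{1/2}.
\]
Indeed, for $\lambda\le1$ both bounds follow from $\Theta=1+O(\kappa^2)$. For $\lambda\ge1$ they follow from one integration by parts and from $|\cos z-1|\le|z|$, respectively. The norm $\|(P_1+M+1)^{1/2}\cdot\|$ is equivalent to the $H^1$ norm, so the spectral theorem gives
\begin{align*}
\|W_1f-\phi\|_{H^1}&\le\|\Theta(P_1)(W_1g-\phi)\|_{H^1}+\|(\Theta(P_1)-1)\phi\|_{H^1}\\
&\le C\kappa^{-1}\|W_1g-\phi\|+C\kappa\|(P_1+M+1)\phi\| .
\end{align*}
The first estimate follows.
\end{proof}

\subsection{The uncertainty principle and the end of the proof}

Let $D=\nabla+\ve^{-2}(x-x_0)$. For compactly supported $v\in H^1(\R^n)$, an integration by parts gives $2\int v\,(x-x_0)\cdot\nabla v\,dx=-n\|v\|^2$, and therefore
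\begin{equation}\label{heis}
\|\nabla v\|^2+\ve^{-4}\int|x-x_0|^2v^2\,dx-n\ve^{-2}\|v\|^2=\|Dv\|^2 .
\end{equation}
The right side is nonnegative, and $D$ annihilates the Gaussian $\gamma=e^{-|x-x_0|^2/(2\ve^2)}$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{rem_one} it suffices to prove \eqref{main_est}. Let $\ve$ be small, put $\mu=\ve^{13}$, and assume that $\delta\A(\mu)^2\le\mu$.

\smallskip\noindent\emph{Step 1: choice of the source.}
Fix $\chi\in C_0^\infty(B(0,r))$ equal to $1$ on $B(0,r/2)$. Let $\phi=c_\ve\chi(x-x_0)\gamma$, where $c_\ve\le C\ve^{-n/2}$ is chosen so that $\|\phi\|=1$. Then
\[
\|\phi\|_{H^1}\le C\ve^{-1},\qquad\|\phi\|_{H^2}\le C\ve^{-2},\qquad
\big\||x-x_0|\phi\big\|\le C\ve,\qquad\|D\phi\|\le C\ve .
\]
The first three bounds follow by scaling, and $D\phi=c_\ve\gamma\nabla\chi(x-x_0)$ is exponentially small. Take $f$ from Lemma~\ref{lem_H1} with $\kappa=\ve^5$, and put $v_j=W_jf$. Then
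\begin{equation}\label{choice}
\|v_1-\phi\|_{H^1}\le C\ve^3,\qquad\delta\|f\|^2\le C\ve^{11},\qquad\delta\|\p_t^2f\|\|f\|\le C\ve .
\end{equation}
Denote the mass, the energy and the second moment by
\[
m_j=\|v_j\|^2,\qquad e_j=(P_jv_j,v_j),\qquad\sigma_j=\int|x-x_0|^2v_j^2\,dx .
\]
By \eqref{speed}, $|x-x_0|\le T$ on the supports of $v_1$ and $\phi$. The first bound in \eqref{choice} therefore gives
\begin{equation}\label{v1}
\begin{gathered}
|m_1-1|\le C\ve^3,\qquad\sigma_1\le C\ve^2,\qquad\|Dv_1\|\le C\ve,\\
\|v_1\|_{H^1}\le C\ve^{-1},\qquad\int_{|x-x_0|>r}v_1^2\,dx\le C\ve^6 .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: comparison of the two waves.}
By Lemma~\ref{lem_inner} and \eqref{choice},
\[
|m_1-m_2|\le C\ve^{11},\qquad|e_1-e_2|\le C\ve .
\]
In particular $\|v_2\|_{H^1}^2\le e_2+(M+1)m_2\le C\ve^{-2}$. So $E\le C\ve^6$ in Lemma~\ref{lem_moment}, and
\[
|\sigma_1-\sigma_2|\le C\ve^6 .
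\]
Consequently the numbers $Q_j=e_j+\ve^{-4}\sigma_j-n\ve^{-2}m_j$ satisfy $|Q_1-Q_2|\le C\ve$.

\smallskip\noindent\emph{Step 3: the value of the potential.}
For both values of $j$ we now know that $|m_j-1|\le C\ve^3$ and $\sigma_j\le C\ve^2$. Since $q_j$ is Lipschitz,
\begin{equation}\label{lip}
\Big|\int q_jv_j^2\,dx-q_j(x_0)\Big|\le C\int|x-x_0|v_j^2\,dx+M|m_j-1|\le C\sqrt{m_j\sigma_j}+C\ve^3\le C\ve .
\end{equation}
By \eqref{heis},
\[
Q_j=\|Dv_j\|^2+\int q_jv_j^2\,dx .
\]
We discard $\|Dv_2\|^2\ge0$ and use $\|Dv_1\|\le C\ve$ from \eqref{v1}. This gives
\[
q_2(x_0)\le Q_2+C\ve\le Q_1+C\ve\le q_1(x_0)+C\ve .
\]
The hypotheses, including \eqref{conv}, are symmetric in $q_1$ and $q_2$, so the opposite inequality holds too. As $x_0\in K$ was arbitrary, \eqref{main_est} is proved.
\end{proof}

\begin{remark}
The Lipschitz bound was used only in \eqref{lip}. If the potentials are merely bounded in $C^{0,\alpha}$ with $0<\alpha<1$, then H\"older's inequality gives $\int|x-x_0|^\alpha v_j^2\,dx\le C\ve^\alpha$, and \eqref{main_est} holds with $C\ve^\alpha$ in place of $C\ve$.
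\end{remark}

\end{document}
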